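\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,array,url}

\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\hR{{}^*\mathbb R}
\def\Power{\mathcal P}
\def\supp{\operatorname{supp}}
\def\aug{\mathfrak a}

\title[Strong and Weak Symmetries]{Regular Probabilities with Strong and Weak Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\begin{abstract}
Pruss showed that a regular hyperreal or qualitative probability on all subsets of a space can be strongly invariant under a group exactly when the group acts locally finitely. We extend this characterization to probabilities that are strongly invariant under a normal subgroup $N$ and weakly invariant under the whole group $G$. Local finiteness of the action of $N$ remains necessary and sufficient provided that any two finitely supported rational probability measures on $G/N$ have a common convolution multiple. This proviso is optimal: the characterization fails for every quotient that violates it. We determine exactly which virtually polycyclic groups satisfy the proviso, and we show that all nilpotent groups do. We also characterize completely the actions of finitely generated virtually nilpotent groups that admit a regular weakly invariant total qualitative probability.
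\end{abstract}

\maketitle

\section{Introduction}
A probability is regular if it ranks every nonempty event above the empty one. Hyperreal and qualitative probabilities can be regular on all subsets of any space, but they have trouble respecting symmetries, as Williamson's infinite sequence of coin flips illustrates~\cite{Williamson}.

There are two things one might ask of a symmetry $g$. Strong invariance asks that $gA$ be exactly as likely as $A$. Weak invariance asks only that $g$ preserve every comparison between events. The main theorem of Pruss~\cite[Theorem~2]{Pruss}, which builds on Scarparo~\cite{Scarparo}, settles the strong case: regularity is compatible with strong invariance if and only if the action is locally finite. This excludes translations of the integers, irrational rotations of a spinner and shifts of a sequence of coins.

Much less is known about weak invariance, and Pruss ends his paper by calling for its study. West~\cite{West} showed that it is compatible with regularity for abelian groups (a proof for $\Z$ is in the appendix of~\cite{Pruss}). In the other direction, it collapses into strong invariance for groups with no non-trivial left-orderable quotient~\cite[Theorem~3]{Pruss}. The analogous distinction for conditional probabilities is studied in \cite{PrussTwo,Monod}.

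Our purpose is to extend Pruss's characterization to both kinds of invariance at once. We ask for strong invariance under a normal subgroup $N$ of $G$ and weak invariance under all of $G$. Pruss's theorem is the case $N=G$, and West's is the case where $N$ is trivial and $G$ is abelian. In Section~\ref{sec:main} we find exactly the quotients $G/N$ for which local finiteness of the action of $N$ is still the whole answer. They are the groups in which any two positive elements of the integral group ring have a positive common multiple.

This algebraic condition has been considered in connection with amenability. Donnelly showed that it implies amenability, and Guba showed that it fails in free metabelian groups (see~\cite{Guba} for both). It is trivial for abelian groups, but we know of no earlier proof of it even for the Heisenberg group. In Section~\ref{sec:groups} we decide it for all virtually polycyclic groups, with the harder half of the proof given in the Appendix. Section~\ref{sec:weak} treats weak invariance by itself, and Section~\ref{sec:remarks} gives examples and says what remains open.

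We use the Axiom of Choice freely.

\section{Combining strong and weak invariance}\label{sec:main}
Let $G$ act on a set $\Omega^*$ containing a nonempty set $\Omega$. All probabilities are defined on the powerset $\Power\Omega$. A \textit{total qualitative probability} is a relation $\lessapprox$ such that:
\begin{enumerate}
\item[(Q1)] $\lessapprox$ is a total preorder
\item[(Q2)] $\varnothing\lessapprox A$ for every $A$
\item[(Q3)] if $C$ is disjoint from $A\cup B$, then $A\lessapprox B$ if and only if $A\cup C\lessapprox B\cup C$.
\end{enumerate}
We write $<$ and $\approx$ for its strict and symmetric parts. It is \textit{regular} if $\varnothing<A$ for all nonempty $A$, and then $A\subsetneq B$ implies $A<B$. It is \textit{strongly $G$-invariant} if $gA\approx A$, and \textit{weakly $G$-invariant} if $A\lessapprox B$ implies $gA\lessapprox gB$, for all $g\in G$ and whenever the sets mentioned lie in $\Omega$. A \textit{hyperreal probability} $P$ is a finitely additive probability with values in an ultrapower $\hR$ of the reals. We call $P$ regular, or strongly or weakly invariant, when the ordering $P(A)\le P(B)$ is.

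A group acts \textit{locally finitely within $\Omega$} if, for each finite subset $H$ of the group and each $x\in\Omega$, only finitely many points can be reached from $x$ by successively applying members of $H$ without leaving $\Omega$. Two sets are \textit{equidecomposable} if one can be cut into finitely many pieces whose translates partition the other. A set is \textit{paradoxical} if it is equidecomposable with each of two disjoint subsets of itself.

For a group $Q$, let $S(Q)$ be the set of nonzero elements of the group ring $\R[Q]$ with non-negative coefficients. Say that $Q$ \textit{has common multiples} if for all $a,b\in S(Q)$ with rational coefficients there are $c,d\in S(Q)$ with
$$ca=db.$$
One can then take $c$ and $d$ rational too, since a nonempty rational polyhedron has a rational point. After normalization, these are finitely supported probability measures and the product is convolution. If the condition holds for all real $a,b\in S(Q)$, we say that $Q$ has \textit{real} common multiples.

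Our main result consists of the next two theorems.

\begin{thm}\label{th:main}
Let $G$ act on $\Omega^*\supseteq\Omega$, and let $N$ be a normal subgroup each of whose cosets contains an element mapping $\Omega$ onto itself. If $G/N$ has common multiples, the following are equivalent:
\begin{itemize}
\item[(i)] $N$ acts locally finitely within $\Omega$
\item[(ii)] No subset of $\Omega$ is $N$-equidecomposable with a proper subset of itself
\item[(iii)] Some regular hyperreal probability is strongly $N$-invariant and weakly $G$-invariant
\item[(iv)] Some regular total qualitative probability is strongly $N$-invariant and weakly $G$-invariant.
\end{itemize}
\end{thm}

\begin{thm}\label{th:sharp}
Let $Q$ be any group without common multiples. Then there are a group $G$, a normal subgroup $N$ with $G/N\cong Q$, and an action of $G$ on a set $\Omega=\Omega^*$ for which \textup{(i)} holds and \textup{(iv)} fails.
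\end{thm}

\textbf{Remark:} The assumption on cosets is automatic if $\Omega=\Omega^*$ or if $N=G$. For $N=G$, Theorem~\ref{th:main} is the equivalence of (i)--(iv) in \cite[Theorem~2]{Pruss}.

We will use Gordan's theorem: given finitely many vectors in a rational vector space, some linear functional is positive on all of them unless a non-trivial non-negative combination of them vanishes. The next lemma is West's cone extension argument, with common multiples replacing commutativity.

\begin{lem}\label{lem:ext}
Let $Q$ have common multiples and let $M$ be a $\Q[Q]$-module. Suppose $C_0\subseteq M-\{0\}$ is closed under addition, positive rational scalars and the action of $Q$. Then there is a $\Q$-linear map $\Phi:M\to\hR$ that is positive on $C_0$ and such that $\Phi(qm)$ and $\Phi(m)$ have the same sign for all $q\in Q$ and $m\in M$.
\end{lem}

\begin{proof}
Let $S$ consist of the rational members of $S(Q)$. By Zorn's Lemma, enlarge $C_0$ to a maximal set $C\subseteq M-\{0\}$ with the same closure properties. Let $Z$ be the set of elements annihilated by some member of $S$. It is $Q$-invariant, and it is a subspace because a common multiple of two annihilators annihilates both elements. The sets $C$, $-C$ and $Z$ are disjoint.

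They also cover $M$. If $m\notin C\cup Z$, then $C\cup Sm\cup(C+Sm)$ must contain $0$ by maximality, so $sm\in-C$ for some $s\in S$. If also $-m\notin C$, then likewise $s'm\in C$ for some $s'\in S$. A common multiple of $s$ and $s'$ then sends $m$ into $C\cap-C$, which is impossible.

For finite $E\subseteq M$, Gordan's theorem in $M/Z$ gives a linear $\Phi_E:M\to\Q$ that vanishes on $Z$ and is positive on $E\cap C$. Take an ultrafilter on the finite subsets of $M$ that contains $\{E:m\in E\}$ for every $m$, and let $\Phi(m)$ be the class of $E\mapsto\Phi_E(m)$. Then $\Phi$ is positive, zero and negative on the invariant sets $C$, $Z$ and $-C$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Clearly (iii) implies (iv), and $\text{(iv)}\rightarrow\text{(ii)}\rightarrow\text{(i)}$ is part of \cite[Theorem~2]{Pruss}, applied to $N$.

Assume (i). Let $M$ be the space of rational functions on $\Omega$ with finite range, modulo the span of the differences $1_{nA}-1_A$ with $n\in N$ and $A\cup nA\subseteq\Omega$. The setwise stabilizer of $\Omega$ acts on $M$ because $N$ is normal, and its intersection with $N$ acts trivially. By the assumption on cosets, this gives an action of $G/N$ in which $gN$ sends the class $[1_A]$ to $[1_{gA}]$ whenever $A\cup gA\subseteq\Omega$.

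Let $C_0$ be the set of classes of nonzero non-negative functions. We claim that $0\notin C_0$. Suppose $f=\sum_i\rho_i(1_{n_iA_i}-1_{A_i})$ is non-negative, and fix $x\in\Omega$. The set $O$ of points reachable from $x$ within $\Omega$ by the $n_i^{\pm1}$ is finite, and $n_i$ maps $A_i\cap O$ onto $n_iA_i\cap O$. So $f$ sums to zero over $O$, and $f(x)=0$.

Lemma~\ref{lem:ext} now applies, and $P(A)=\Phi([1_A])/\Phi([1_\Omega])$ is as in (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Clearing denominators, choose $a=g_1+\dots+g_p$ and $b=h_1+\dots+h_q$, with repetitions allowed, that have no common multiple. They are supported in a countable subgroup $Q_0$, which is an increasing union of finite sets $F_k$.

No non-trivial non-negative combination of the vectors $x^{-1}a$ and $-x^{-1}b$, for $x\in F_k$, vanishes. Let $Q$ act on functions by $(g\phi)(x)=\phi(g^{-1}x)$, so that $(a\phi)(x)=(x^{-1}a\phi)(e)$. Gordan's theorem then gives $\phi_k:Q\to\Z$, vanishing off $Q_0$, with
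\begin{equation}\label{eq:signs}
(a\phi_k)(x)>0>(b\phi_k)(x)\qquad\text{for }x\in F_k.
\end{equation}

Let $N_0$ be the group of permutations of $\N\times\N$ that move only finitely many points of each row $\{k\}\times\N$ and map all but finitely many rows onto themselves. Its finitely generated subgroups have finite orbits. Let $\Omega=Q\times\N\times\N$. Let $N=N_0^Q$ act on the fibers over $Q$, let $Q$ act on the first coordinate, and put $G=N\rtimes Q$. Then (i) holds.

Call a set \textit{thin} if it lies over $Q_0$ and meets each $\{x\}\times\{k\}\times\N$ in a finite number $|A|_{x,k}$ of points. Thin sets with the same counts differ by an element of $N$. Moreover, suppose $A$ and $B$ are thin and that for each $x\in Q_0$ we have $|A|_{x,k}<|B|_{x,k}$ for all large $k$. Then some element of $N$ maps $A$ onto a proper subset of $B$. Indeed, for each $x$ choose $r$ so that the inequality holds for $k>r$ and also for the sums over $k\le r$. Then permute the rows $k\le r$ together and the remaining rows separately.

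Suppose that $\lessapprox$ is as in (iv). Choose thin $A$ and $B$ with $|A|_{x,k}-|B|_{x,k}=\phi_k(x)$. If $A\lessapprox B$, then $g_iA\lessapprox g_iB$ for all $i$. Replace these $2p$ sets by pairwise disjoint $N$-translates $A_i$ and $B_i$ with the same counts. By (Q3), $\bigcup A_i\lessapprox\bigcup B_i$. But the counts of these unions differ by $(a\phi_k)(x)$. So by \eqref{eq:signs}, an $N$-translate of $\bigcup B_i$ is a proper subset of $\bigcup A_i$, contradicting regularity. If $B\lessapprox A$, the same argument with $b$ gives a contradiction.
\end{proof}

\section{Groups with common multiples}\label{sec:groups}
We now identify the groups to which Theorem~\ref{th:main} applies. The following lemma also holds, with the same proof, for real common multiples.

\begin{lem}\label{lem:closure}
A group has common multiples if and only if all its finitely generated subgroups do. If $L$ is a locally finite normal subgroup of $Q$ and $Q/L$ has common multiples, then so does $Q$.
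\end{lem}

\begin{proof}
Any $a$ and $b$ are supported in a finitely generated subgroup. Conversely, if they are supported in a subgroup $H$ and $ca=db$, restrict $c$ and $d$ to a coset $xH$ meeting $\supp c$ and multiply by $x^{-1}$.

For the second claim, lift a solution from $Q/L$. Then $ca-db$ is a finite sum $\sum(l_i-1)x_i$ with $l_i\in L$. If $s$ is the sum of the elements of the finite group generated by the $l_i$, then $sca=sdb$.
\end{proof}

Call a virtually polycyclic group \textit{positive} if, whenever an element $g$ normalizes a subgroup $A$, conjugation by $g$ has only positive real eigenvalues on $(A/[A,A])\otimes\R$. This property passes to subgroups and quotients. To verify it, it suffices to check the eigenvalues on the abelian factors of one normal series with finite or abelian factors, as one sees by intersecting the series with $A$. So finitely generated nilpotent groups are positive, and $\Z^n\rtimes_T\Z$ is positive exactly when all eigenvalues of $T$ are positive.

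\begin{thm}\label{th:poly}
For a virtually polycyclic group $Q$, the following are equivalent:
\begin{itemize}
\item[(i)] $Q$ is positive
\item[(ii)] $Q$ has real common multiples
\item[(iii)] $Q$ has common multiples.
\end{itemize}
\end{thm}

Together with Lemma~\ref{lem:closure}, this yields:

\begin{cor}\label{cor:nil}
The hypothesis on $G/N$ in Theorem~\ref{th:main} holds whenever each finitely generated subgroup of $G/N$ has a locally finite normal subgroup with positive quotient. In particular, every action of a locally nilpotent group admits a regular weakly invariant hyperreal probability.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{th:poly}]
That (i) implies (ii) is proved in the Appendix, and (ii) trivially implies (iii).

Assume (iii), and suppose $g$ and $A$ witness the failure of (i). Then $(A/[A,A])\otimes\R$ has a nonzero $g$-equivariant quotient $W$ on which $g$ has no positive eigenvalue. Let $X\subseteq W$ be the image of $A$, a subgroup that spans $W$. Elements of $A\cap\langle g\rangle$ act trivially on $W$. Their images in $W$ are fixed by $g$ and hence are zero. So $A\langle g\rangle$ acts affinely on $X$, with $A$ translating and $g$ acting linearly. This group has common multiples by Lemma~\ref{lem:closure}.

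Let $M$ be the rational vector space with basis $(\delta_x)_{x\in X}$. Let $C_0$ consist of the nonempty positive rational combinations of elements $\sum_{i=1}^k(\delta_{x_i}-\delta_c)$, where $c$ is interior to the convex hull of $x_1,\dots,x_k$. No such combination vanishes, since an extreme point of the hull of all the points involved has a positive coefficient.

Take $\Phi$ from Lemma~\ref{lem:ext} and put $D=\{x:\Phi(\delta_x-\delta_0)\le0\}$. Then $gD=D$ and $D\cup-D=X$. By the choice of $C_0$, the origin is not interior to the hull of any finite subset of $D$. So some nonzero linear functional $f$ is non-positive on $D$. If $x\in X$ and $f(x)<0$, then $x\in D$, and so $f(gx)\le0$. The directions of points of $X$ are dense among all directions in $W$. Hence $f\circ g$ is a positive multiple of $f$, a contradiction.
\end{proof}

\section{Weak invariance alone}\label{sec:weak}
In this section $\Omega=\Omega^*$. Write $G=\gamma_1(G)\supseteq\gamma_2(G)\supseteq\cdots$ for the lower central series. Pruss's criterion for strong invariance is that $\gamma_1(G)$ act locally finitely. For virtually nilpotent groups, weak invariance has a parallel criterion.

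\begin{thm}\label{th:weak}
Let a finitely generated virtually nilpotent group $G$ act on $\Omega$. The following are equivalent:
\begin{itemize}
\item[(i)] For some $k$, the group $\gamma_k(G)$ acts locally finitely
\item[(ii)] There is a regular weakly $G$-invariant hyperreal probability
\item[(iii)] There is a regular weakly $G$-invariant total qualitative probability.
\end{itemize}
\end{thm}

\begin{lem}\label{lem:half}
Let $\lessapprox$ be as in \textup{(iii)}. Suppose $g$ normalizes a subgroup $U$ and $g^m\in U$ for some $m\ge1$. If a homomorphism $\ell:U\to\R$ vanishes on a stabilizer $U_y$, then $\ell(g^{-1}vg)=\ell(v)$ for all $v\in U$.
\end{lem}

\begin{proof}
Assume $\ell\ne0$ and let $X=\{vy:v\in U,\ \ell(v)\le0\}$. By regularity, for $v,v'\in U$ we have $vX\lessapprox v'X$ if and only if $\ell(v)\le\ell(v')$. By weak invariance the sequence $X,gX,\dots,g^mX$ is monotone. So $v_-X\lessapprox gX\lessapprox v_+X$, where $v_-$ and $v_+$ are $e$ and $g^m$ in some order.

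If $\ell(v)>0$, then for large $n$,
$$v^ngX\gtrapprox v^nv_-X>v_+X\gtrapprox gX.$$
Thus $g^{-1}v^ngX>X$, and $\ell(g^{-1}vg)>0$. A homomorphism that is positive wherever $\ell$ is positive equals $\rho\ell$ for some $\rho>0$. Here $\rho^m=1$, since $g^m\in U$.
\end{proof}

We need some standard facts (see~\cite{LR,Robinson}). In a finitely generated nilpotent group, the elements with a positive power in a subgroup $K$ form a subgroup containing $K$ with finite index. Also, $K$ has finite index whenever its image in the abelianization does. Finally, by theorems of Baer and Hall, in any group some term of the lower central series is finite if and only if some term of the upper central series has finite index.

\begin{proof}[Proof of Theorem~\ref{th:weak}]
Theorems~\ref{th:main} and~\ref{th:poly}, with $N=\gamma_k(G)$, show that (i) implies (ii). Clearly (ii) implies (iii).

Assume (iii). Let $G_0$ be a torsion-free nilpotent normal subgroup of finite index $m$. Let $T$ consist of the elements of $G_0$ all of whose orbits are finite. By the first fact above, $T$ is a subgroup with finite orbits. It is normal in $G$, and $G_0/T$ is torsion-free. Pass to the action of $G/T$ on the set of $T$-orbits, restricting $\lessapprox$ to $T$-invariant sets. We may thus assume that every non-identity element of $G_0$ has an infinite orbit, and it suffices to show that some $\gamma_k(G)$ is finite.

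Fix $g\in G$, and let $\alpha$ be the induced automorphism of the rational Mal'cev Lie algebra of $G_0$. Then $\alpha^m$ is unipotent. Suppose $\alpha$ is not. Then some $\xi\ne0$ satisfies $\sum_{i<m}\alpha^i\xi=0$, and after scaling, $u=\exp\xi$ lies in $G_0$. As $\alpha^m\xi=\xi$, the group $H$ generated by the elements $u_i=g^iug^{-i}$ commutes with $g^m$. Put $U=H\langle g^m\rangle$, so that $[U,U]=[H,H]$.

Fix $y\in\Omega$. Every homomorphism $\ell:U\to\R$ is linear on the Lie algebra of $U$, so $\sum_{i<m}\ell(u_i)=0$. If $\ell$ vanishes on $U_y$, Lemma~\ref{lem:half} shows that the $\ell(u_i)$ are equal, and hence zero. Therefore each $u_i$ has a positive power in $U_y[H,H]$, and so in $H_y[H,H]$. It follows that $H_y$ has finite index in $H$. As $y$ was arbitrary, all orbits of $u$ are finite, a contradiction.

So each $g$ acts unipotently on the upper central factors of $G_0$. These are free abelian and $g^m$ acts trivially on them, so $g$ does too. Thus $G_0$ lies in a term of the upper central series of $G$, and Baer's theorem finishes the proof.
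\end{proof}

Weak invariance can also be combined with strong invariance up to an infinitesimal relative error. Call a regular hyperreal probability \textit{nearly $\Gamma$-invariant} if $P(\gamma A)/P(A)$ is infinitely close to $1$ for all $\gamma\in\Gamma$ and nonempty $A$.

\begin{prp}\label{prp:near}
Let $\Gamma$ act on $\Omega$, and let $G$ be a subgroup with common multiples. There is a regular hyperreal probability that is weakly $G$-invariant and nearly $\Gamma$-invariant if and only if $\Omega$ has no nonempty $\Gamma$-paradoxical subset.
\end{prp}

\begin{proof}
Near invariance would give each of the two disjoint copies of a paradoxical set $E$ almost all the probability of $E$, which is impossible.

Conversely, let $M$ be the space of rational functions on $\Omega$ with finite range. Let $C_0$ consist of the nonempty positive rational combinations of functions $1_A$ and $(1+\varepsilon)1_{\gamma A}-1_A$, with $A$ nonempty, $\gamma\in\Gamma$ and $\varepsilon>0$ rational. Given such a combination, let $E$ be the union of the sets $A$ involved. As $E$ is not paradoxical, Tarski's theorem~\cite[Cor.~11.2]{TW} gives a $\Gamma$-invariant finitely additive $\mu:\Power\Omega\to[0,\infty]$ with $\mu(E)=1$. The combination has positive integral with respect to $\mu$, so $0\notin C_0$. Apply Lemma~\ref{lem:ext} and put $P(A)=\Phi(1_A)/\Phi(1_\Omega)$.
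\end{proof}

\begin{cor}
Let $G$ be linear or elementary amenable. Every action of $G$ admits a regular hyperreal probability that is both weakly and nearly invariant if and only if every finitely generated subgroup of $G$ is finite-by-nilpotent.
\end{cor}

\begin{proof}
If the condition holds, $G$ has common multiples. Its finitely generated subgroups have polynomial growth, so its actions have no nonempty paradoxical sets~\cite[Chapter~14]{TW}. Proposition~\ref{prp:near} applies.

Conversely, let $G$ act on itself. Having no nonempty paradoxical subset, it contains no free semigroup on two generators. A finitely generated linear or elementary amenable group with this property is virtually nilpotent~\cite{Tits,Chou}. Now apply Theorem~\ref{th:weak} to each finitely generated subgroup acting on itself.
\end{proof}

\section{Philosophical remarks}\label{sec:remarks}
\subsection{Some examples}
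The table records whether a regular probability exists with the given symmetries. Each answer holds for both hyperreal and total qualitative probabilities.

\begin{center}
\small
\begin{tabular}{|p{2.5cm}|p{4cm}|p{3.4cm}|c|}
\hline
\textbf{Case} & \textbf{Weak symmetries} & \textbf{Strong symmetries} & \textbf{Exists}\\
\hline
coin flips indexed by $\Z$ & shifts & reversals of any set of results; finite permutations of coins & yes\\
\hline
spinner & all rotations & rational rotations & yes\\
\hline
spacetime $\R^4$ & translations and Galilean boosts & none & yes\\
\hline
lottery on $\Z^2$ & translations and $(x,y)\mapsto(2x+y,x+y)$ & finite permutations & yes\\
\hline
lottery on $\Z^2$ & translations and $(x,y)\mapsto(x+y,x)$ & none & no\\
\hline
Klein bottle group & left multiplication & none & no\\
\hline
\end{tabular}
\end{center}

The positive entries follow from Theorem~\ref{th:main} and Corollary~\ref{cor:nil}, and the last entry follows from Theorem~\ref{th:weak}. The linear map $g$ in the fifth row has a negative eigenvalue, so it swaps two opposite open half-planes $X$ and $gX$. Weak invariance forces $X\approx gX$. But a suitable translation enlarges one of these sets and shrinks the other. Note that the linear map in the fourth row is just $g^2$.

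The first row is a case where Pruss found that shifts and finite reversals together defeat all three non-classical frameworks. The conflict disappears once shifts are required only to preserve comparisons, and one can even keep exact invariance under infinite reversals.

Pruss also showed that a regular weakly translation-invariant total qualitative probability on $\Z$ must favor all right half-lines over all left ones, or the reverse~\cite[Proposition~1]{Pruss}. This bias can be made infinitesimal. Apply Proposition~\ref{prp:near} with $\Gamma$ generated by translations and reflections: every half-line then has probability infinitely close to $1/2$.

\subsection{Closing remarks}
Theorems~\ref{th:main} and~\ref{th:sharp} determine, among all groups, the quotients to which Pruss's characterization extends. Two questions are not settled here. First, we have not decided which solvable groups beyond those treated in Section~\ref{sec:groups} have common multiples. The group $\Z[1/2]\rtimes_2\Z$ is a test case, since our proof uses Noetherian group rings. Second, for weak invariance alone we have a criterion covering every action only for finitely generated virtually nilpotent groups. The counterexamples in Theorem~\ref{th:sharp} make essential use of $N$.

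\section*{Appendix: Construction of common multiples}
We prove by induction on Hirsch length that a positive virtually polycyclic group $G$ has real common multiples. We use the following standard results \cite{Passman,Robinson}.
\begin{enumerate}
\item[(F1)] A skew polynomial ring, twisted by an automorphism, over a left Noetherian ring is left Noetherian. So is a ring generated by a left Noetherian subring and a polycyclic group of units normalizing it (Hall).
\item[(F2)] The real group ring of a poly-$\Z$ group has no zero divisors.
\item[(F3)] A virtually solvable group of complex matrices has a triangularizable subgroup of finite index (Mal'cev).
\end{enumerate}

\begin{lem}\label{lem:structure}
Modulo a finite normal subgroup, $G$ is poly-$\Z$ and its derived subgroup $G'$ is nilpotent.
\end{lem}

\begin{proof}
Take a normal series with finite or free abelian factors, and let $G$ act on the complexified sum of the free factors. A matrix with positive eigenvalues is a polynomial in each of its positive powers. So by (F3), all of $G$ is triangularizable. The diagonal gives a homomorphism onto a free abelian group, whose kernel $U$ acts unipotently. Thus $U$ has a normal series with finite or central factors. By induction on its length and the theorems of Baer and Hall, $U$ is finite-by-nilpotent. Factor out its finite torsion subgroup.
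\end{proof}

By Lemma~\ref{lem:closure}, we may assume that $G$ is poly-$\Z$ with $G'$ nilpotent. We may also assume that $G$ is not abelian. By induction, its subgroups of infinite index and its quotients by infinite normal subgroups have real common multiples.

If $H$ has real common multiples, the elements of an $\R[H]$-module annihilated by some member of $S(H)$ form a submodule. In particular:
\begin{equation}\label{eq:ore}
\text{if $r\in\R[H]$ and $b_0\in S(H)$, then $sr\in\R[H]b_0$ for some $s\in S(H)$.}
\end{equation}

Write $R=\R[G]$ and $S=S(G)$. Suppose, for a contradiction, that $a,b\in S$ have no common multiple. Put
$$M=Ra+Rb,\qquad u=a,\qquad v=-b.$$
Let $C$ be the cone of non-negative combinations of the elements $gu$ and $gv$. By assumption, no non-trivial such combination vanishes. So $C\cap-C=\{0\}$, and $C$ defines a $G$-invariant partial order $\le$ on $M$.

We will first rule out valuations on $C$ that are equivariant for an affine action. From this we will get an order unit in $M$, and then a positive functional that cannot exist. We start with a form of Gr\"obner division.

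\begin{lem}\label{lem:division}
Let $\Gamma$ be polycyclic, let $\ell:\Gamma\to\R$ be a homomorphism with kernel $\Gamma_0$, and let $I$ be a left ideal of $\R[\Gamma]$. For $r\ne0$, let $r^\ell$ be the part of $r$ on which $\ell$ is smallest. There is a finite $F\subseteq I-\{0\}$, with $f^\ell\in\R[\Gamma_0]$ for $f\in F$, that has the following property.

Given $r\in I$, one can assign subsets $F_\theta\subseteq F$ to the cosets $\theta$ of $\Gamma_0$ so that the following step is possible as long as $r\ne0$, and leads to $r=0$ after finitely many repetitions however the $c_f$ are chosen: if $r^\ell$ is supported on $\theta$, write $r^\ell=\sum_{f\in F_\theta}c_ff^\ell$ with each $c_f$ supported on $\theta$, and replace $r$ by $r-\sum c_ff$.
\end{lem}

\begin{proof}
Choose a basis of the free abelian group $\Gamma/\Gamma_0$ on which $\ell$ is negative, and let $\Pi$ be the preimage of the monoid it generates. By (F1), $\R[\Pi]$ is left Noetherian. The elements $r^\ell$ with $0\ne r\in I\cap\R[\Pi]$ span a left ideal of $\R[\Pi]$, so finitely many of them, say $r_1^\ell,\dots,r_n^\ell$, generate it. Choose $t_i\in\supp r_i^\ell$ and let $F$ consist of the elements $f_i=t_i^{-1}r_i$.

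After a left translation, the given $r$ lies in $\R[\Pi]$. Put $F_\theta=\{f_i:\theta\subseteq\Pi t_i\}$. Taking the parts supported on $\theta$ in an expression for $r^\ell$ shows that the step is possible. Each step keeps $r$ in $I\cap\R[\Pi]$ and raises the least value of $\ell$ on its support. But $\ell$ takes only finitely many values on $\Pi$ above any given bound.
\end{proof}

Expressing each $f\in F$ in terms of given generators of $I$, we obtain:
\begin{enumerate}
\item[(D)] For finite $E\subseteq\R[\Gamma]$ there is a $\kappa$ such that every $r\in\R[\Gamma]E$ with $\ell>z$ on its support equals $\sum_{e\in E}c_ee$ with $\ell>z-\kappa$ on the supports of the $c_e$.
\end{enumerate}

For the next three lemmas, let $G$ act on $\R$ by maps $g\cdot x=\lambda(g)x+\tau(g)$ with $\lambda(g)>0$, at least one of which is a non-trivial translation. The stabilizers $H_x$ and the kernel $K$ of the action have infinite index, so they have real common multiples. Put
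$$R_x=\operatorname{span}\{g:g\cdot x>0\},\qquad J=R_0,\qquad \Sigma=S(H_0)+J.$$
The spaces $R_x$ increase with $x$. The set $\Sigma$ is closed under products, and $\Sigma R_x\subseteq R_x$. For $r\ne0$, write $r[x]=\min\{g\cdot x:g\in\supp r\}$.

\begin{lem}\label{lem:tame}
For all sufficiently negative $x$, we have $M\cap R_x\subseteq Ja+Jb$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:division} to $M$ with $\ell=-\log\lambda$. On $G_1=\ker\lambda$, the map $\tau$ is a homomorphism. Choose $\kappa$ so that (D) holds for $G_1$, $\tau$ and every subset of $\{f^\ell:f\in F\}$. Every $h$ in the support of some $f-f^\ell$ has $\lambda(h)<1$. So for sufficiently negative $x$, all these $h$ satisfy $h\cdot x\ge x+\kappa$.

Let $r\in M\cap R_x$, with $r^\ell$ supported on $tG_1$. For $\gamma\in G_1$, we have $t\gamma\in R_x$ if and only if $\tau(\gamma)>t^{-1}\cdot0-x$. By (D), we can therefore perform the division step with all $c_f\in R_{x+\kappa}$. Then $c_f(f-f^\ell)\in R_x$, so the remainder is again in $R_x$. Repeating, we get $r\in\sum_fR_{x+\kappa}f$.

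Finally, fix expressions $f=ca+db$ for the members of $F$. If $x+\kappa\le h\cdot0$ for every $h$ occurring in one of these $c$ or $d$, then $R_{x+\kappa}f\subseteq Ja+Jb$.
\end{proof}

\begin{lem}\label{lem:cross}
Suppose $b[0]=0$. For every $m\in J$ and $x\in\R$ there is an $s\in\Sigma$ with $sm\in Jb+R_x$.
\end{lem}

\begin{proof}
Fix $m$. The set of $x$ for which $s$ exists contains $0$ and is closed upward. It is open, because supports are finite. If it is not all of $\R$, it is $(y,\infty)$ for some $y<0$.

Among the $h\in\supp b$ minimizing $h\cdot y$, choose one with least $\lambda(h)$, and let $t$ be its inverse. Then $tb=b_0+b_+$, where $b_0\in S(H_y)$, the least value of $\lambda$ on $\supp b_0$ is $1$, and $h\cdot y>y$ for $h\in\supp b_+$. Also $t\cdot0>y$, since $b[y]<b[0]=0$. Choose $\varepsilon>0$ with $t\cdot0\ge y+\varepsilon$ and $h\cdot y\ge y+\varepsilon$ for all $h\in\supp b_+$.

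For a contradiction, it suffices to show that for each $m_1\in R_{y+\varepsilon}$ some $s\in\Sigma$ has $sm_1\in Jb+R_y$. We use induction on the number of distinct non-positive values $g\cdot y$ with $g\in\supp m_1$. If there are none, then $m_1\in R_y$.

Otherwise, let $z\le0$ be the least such value, and let $g\in\supp m_1$ attain it with $\lambda(g)$ least. Put $H^+=\{h\in H_y:\lambda(h)\ge1\}$. Then $m_1=gr+m'$, where $r\in\R[H^+]$ and all the values for $m'$ exceed $z$. By \eqref{eq:ore},
$$s'r=qb_0\qquad\text{for some }s'\in S(H_y),\ q\in\R[H_y].$$
After a left translation, the least value of $\lambda$ on $\supp s'$ is $1$. Then $q\in\R[H^+]$ by (F2). Moreover $s'=s_0+s_+$, with $s_0\in S(K)$ and $\lambda>1$ on $\supp s_+$.

If $z<0$, we modify $s'$. Fix a large $\Lambda>1$, and consider $\R[H^+]$ modulo $\R[H^+]s'$ and the span of the elements with $\lambda\ge\Lambda$. In this quotient, $(hs_0h^{-1})h=-hs_+$ for $h\in H^+$. On $\supp hs_+$, the function $\lambda$ exceeds $\lambda(h)$ by at least a fixed factor greater than $1$. By downward induction, every $h$ is annihilated by a member of $S(K)$. Taking $h=e$, we find $p\in\R[H^+]$ such that $ps'$ is a member of $S(K)$ plus terms with $\lambda\ge\Lambda$. Replace $s'$ and $q$ by $ps'$ and $pq$.

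Now put $s=gs'g^{-1}$, which is supported on $H_z$. If $z=0$, then $s\in S(H_0)$. If $z<0$, the terms of $s$ outside $K$ expand about $z$, so they lie in $J$. In both cases $s\in\Sigma$, and
$$sm_1=gqtb-gqb_++sm'.$$
For $h\in H^+$ and $x\ge y+\varepsilon$ we have $gh\cdot x\ge g\cdot(y+\varepsilon)>0$. So $gqt\in J$ and $gqb_+\in R_y$.

If $z=0$, then $sm'\in R_y$ and we are done. If $z<0$ and $\Lambda$ is large enough, the expanding terms of $s$ send $m'$ into $R_y$. The terms in $K$ keep $m'$ in $R_{y+\varepsilon}$ and create no new values. So modulo $Jb$, the element $sm_1$ lies in $R_{y+\varepsilon}$ and has fewer non-positive values, and induction applies.
\end{proof}

A \textit{valuation} is a map $\nu:C\to\R\cup\{\infty\}$, not identically $\infty$, such that $\nu(0)=\infty$, $\nu(\rho m)=\nu(m)$ for $\rho>0$, and $\nu(m+m')=\min(\nu(m),\nu(m'))$. Valuations reverse the order $\le$.

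\begin{lem}\label{lem:noval}
No valuation satisfies $\nu(gm)=g\cdot\nu(m)$ for all $g\in G$ and $m\in C$.
\end{lem}

\begin{proof}
Suppose $\nu$ does. One of $\nu(u)$ and $\nu(v)$ is finite, and $x\mapsto a[x]$ and $x\mapsto b[x]$ are increasing bijections of $\R$. So some $x_0$ satisfies $a[x_0]\le\nu(u)$ and $b[x_0]\le\nu(v)$, with equality in at least one case. Shift the coordinate on $\R$ to make $x_0=0$. Replace $a$ and $b$ by left translates, which does not change $M$ or $C$, so that $a[0]=b[0]=0$. Now $\min(\nu(u),\nu(v))=0$.

The parts of $a$ and $b$ supported on $H_0$ have a common multiple. So $c_0a-d_0b\in J$ for some $c_0,d_0\in S(H_0)$. By Lemmas~\ref{lem:cross} and~\ref{lem:tame}, $s(c_0a-d_0b)\in Ja+Jb$ for some $s\in\Sigma$. Moving the terms in $J$ to the right, we get
$$cu+dv\in Ju+Jv\qquad\text{for some }c,d\in S(H_0).$$
The left side has valuation $0$. But taking absolute values of the coefficients on the right bounds it above by an element of positive valuation, a contradiction.
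\end{proof}

Put $L_0=G$, $L_1=G'$ and $L_{k+1}=[G',L_k]$ for $k\ge1$. This series reaches the trivial group. On each $\operatorname{Hom}(L_k/L_{k+1},\R)$, the group $G$ acts through commuting matrices with positive eigenvalues, by $\ell^g(n)=\ell(gng^{-1})$. Let $G_*=G$ if $k=1$, and $G_*=G'$ if $k\ge2$. We note:
\begin{enumerate}
\item[(L)] If $k\ge1$ and a homomorphism $\ell:L_k\to\R$ is $G_*$-invariant and bounded by a multiple of word length in $G_*$, then $\ell=0$.
\end{enumerate}
Indeed, $L_k$ is generated by commutators $[x,y]$ with $x\in G_*$ and $y\in L_{k-1}\subseteq G_*$. Invariance gives $\ell([x^j,y^j])=j^2\ell([x,y])$, while the word length of $[x^j,y^j]$ is $O(j)$.

The next proof adapts the geometric method of Bieri and Strebel~\cite{BS} to ordered modules.

\begin{lem}\label{lem:unit}
There is a $w\in C$ such that every $m\in M$ satisfies $m\le\rho w$ for some $\rho>0$.
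\end{lem}

\begin{proof}
Call a subgroup $L$ \textit{large} if there is a $w\in C$ such that each $m\in M$ satisfies $m\le pw$ for some $p\in S(L)$. The group $G$ is large, with $w=u+v$. We assume that $L=L_k$ is large and show that $L_{k+1}$ is.

For $\ell\in\operatorname{Hom}(L/L_{k+1},\R)$ and $m\in C$, let
$$\nu_\ell(m)=\sup\{z:m\le pw\text{ for some }p\in S(L)\text{ with }\ell\ge z\text{ on }\supp p\}.$$
For $\ell\ne0$, this is a valuation or is identically $\infty$. For $n\in L$ and $g\in G$, we have
\begin{equation}\label{eq:nu}
\nu_\ell(nm)=\ell(n)+\nu_\ell(m),\qquad \nu_\ell(gm)\ge\nu_{\ell^g}(m)+\nu_\ell(gw).
\end{equation}
Clearly $\nu_\ell(w)\ge0$. If $\nu_\ell(w)>0$, then $w\le pw$ with $\ell>0$ on $\supp p$, and iteration shows that $\nu_\ell$ is identically $\infty$. Hence the set $\Delta$ of directions $\ell$ with $\nu_\ell(w)=0$ is closed, and by \eqref{eq:nu} it is $G$-invariant.

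Suppose $\Delta$ is nonempty. Under iteration of a matrix with positive eigenvalues, every direction converges to an eigendirection. Applying this to the generators of $G$ in turn, we find $\ell\in\Delta$ with $\ell^g=\lambda(g)\ell$ for a homomorphism $\lambda:G\to\R_{>0}$. Write $\nu=\nu_\ell$. By \eqref{eq:nu} for $g$ and $g^{-1}$, there are constants $\kappa_g$ with
$$\lambda(g)\nu(m)-\kappa_g\le\nu(gm)\le\lambda(g)\nu(m)+\kappa_g.$$
There are three cases.

If $k=0$, then $\nu$ is equivariant for the action by the translations $\ell(g)$, contrary to Lemma~\ref{lem:noval}.

If $k\ge1$ and $\lambda$ is trivial on $G_*$, then $\ell(n)=\nu(nw)$ is bounded by a multiple of word length in $G_*$, contrary to (L).

In the remaining case, $k=1$ and $\lambda(t)>1$ for some $t$. The limit
$$\nu^*(m)=\lim_{j\to\infty}\lambda(t)^{-j}\nu(t^jm)$$
exists and is a valuation. Given $g$, write $t^jg=n_jgt^j$ with $n_j\in G'=L$. Then $\nu(t^jgm)$ is within $\kappa_g$ of $\ell(n_j)+\lambda(g)\nu(t^jm)$. So $\nu^*(gm)=\lambda(g)\nu^*(m)+\tau(g)$, where $\tau(g)=\lim\lambda(t)^{-j}\ell(n_j)$ exists by the case $m=w$. These affine maps form an action, in which $n\in L$ translates by $\ell(n)$. This again contradicts Lemma~\ref{lem:noval}.

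So $\Delta$ is empty. Give $(L/L_{k+1})\otimes\R$ a Euclidean norm, and let $\pi$ be the natural map from $L$ to it. By compactness, there are $\varepsilon>0$ and finitely many $p_i\in S(L)$ with $w\le p_iw$ such that each unit functional is at least $\varepsilon$ on some $\supp p_i$. If $|\pi(n)|$ is large, use the functional given by $-\pi(n)/|\pi(n)|$. We get $nw\le np_iw$, with $|\pi(n')|\le|\pi(n)|-\varepsilon/2$ for all $n'\in\supp np_i$.

Iterating, we bound each $nw$ by a positive combination of elements $n'w$ with $\pi(n')$ in a fixed ball. These $n'$ lie in finitely many cosets $L_{k+1}x_1,\dots,L_{k+1}x_r$. So $L_{k+1}$ is large, as witnessed by $\sum x_iw$.
\end{proof}

The last step uses a fixed ray argument of the kind found in~\cite{CG}, followed by the Artin--Rees method for group rings (see~\cite[Chapter~11]{Passman}).

\begin{proof}[Proof that \textup{(i)} implies \textup{(ii)} in Theorem~\ref{th:poly}]
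Take $w$ from Lemma~\ref{lem:unit}. Since $-w\notin C$, the Hahn--Banach theorem gives a linear functional $\psi$ on $M$ that is non-negative on $C$ and has $\psi(w)=1$. These functionals form a compact convex set in the topology of pointwise convergence. Each $g$ maps this set continuously to itself by $\psi\mapsto\psi(g\,\cdot)/\psi(gw)$.

Let $A=L_k$ be the last non-trivial term of our series. It is free abelian and normal, and $k\ge1$. Apply the Schauder--Tychonoff fixed point theorem to the generators of $A$ in turn, each time restricting to the functionals with the eigenvalues already found. We obtain $\psi$ and a homomorphism $\ell:A\to\R$ with $\psi(nm)=e^{\ell(n)}\psi(m)$ for $n\in A$.

For each $g$, choose $\rho_g$ with $gw\le\rho_gw$. These inequalities show that the homomorphisms $\ell$ arising in this way form a bounded set. That set is $G$-invariant. A vector with bounded two-sided orbit under a matrix with positive eigenvalues is fixed, so $\ell$ is $G$-invariant. Also $\psi(g_1\cdots g_jw)\le\rho_{g_1}\cdots\rho_{g_j}$, so (L) gives $\ell=0$. Thus
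$$\psi(\aug M)=0,$$
where $\aug$ is the augmentation ideal of $\R[A]$.

The ring $\bigoplus_n\aug^nR\,X^n$ is generated by the commutative Noetherian ring $\bigoplus_n\aug^nX^n$ and the group $G$. By (F1), its left ideal $\bigoplus_n(M\cap\aug^nR)X^n$ is finitely generated. So for some $n\ge1$,
\begin{equation}\label{eq:AR}
M\cap\aug^nR\subseteq\aug M.
\end{equation}

We claim that for each $y\in\aug R$, some $s\in S$ has $sy\in\aug Rb+\aug^nR$. Each $\aug^i/\aug^{i+1}$ is a symmetric power of $A\otimes\R$, on which $G$ acts triangularly with positive diagonal entries. So the chain of powers of $\aug$ refines to a chain $\aug=E_1\supset\dots\supset E_l=\aug^n$ of $G$-invariant ideals such that
$$E_j=\R\xi_j+E_{j+1},\qquad\xi_j\aug\subseteq E_{j+1},\qquad g\xi_jg^{-1}\in\mu_j(g)\xi_j+E_{j+1},$$
with $\mu_j(g)>0$. Suppose $y\in\xi_jr+E_{j+1}R$, with $r\in R$. By \eqref{eq:ore} for $G/A$, there are $s=\sum s_gg\in S$ and $d\in R$ with $sr-db\in\aug R$. Put $\tilde s=\sum\mu_j(g)^{-1}s_gg\in S$. Then
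$$\tilde sy\equiv\xi_jsr\equiv\xi_jdb\pmod{E_{j+1}R}.$$
Descending the chain proves the claim.

Since $G/A$ has real common multiples, $c_0a-d_0b\in\aug R$ for some $c_0,d_0\in S$. By the claim and \eqref{eq:AR}, there is an $s\in S$ with $sc_0u+sd_0v\in\aug M$. All translates of this element lie in $\aug M$, so $\psi$ vanishes on them. As $\psi$ is non-negative on $C$, it follows that $\psi(gu)=\psi(gv)=0$ for every $g$. This contradicts $\psi(w)=1$, and so $a$ and $b$ have a common multiple.
\end{proof}

\end{document}
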